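\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\depth{\operatorname{depth}}
\def\sdepth{\operatorname{sdepth}}
\def\calD{{\mathcal D}}
\def\ceil#1{\left\lceil #1 \right\rceil}
\def\floor#1{\left\lfloor #1 \right\rfloor}
\def\Set#1{\left\{ #1\right\}}

\title[Stanley depth of complete intersection monomial ideals]
{Stanley depth of complete intersection monomial ideals and pairs of walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short direct proof of Shen's theorem that a complete intersection
monomial ideal in $K[x_1,\dots,x_n]$ with $m$ minimal generators has Stanley
depth $n-\floor{\frac{m}{2}}$. The proof uses no earlier result on Stanley
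depth, not even the case of the maximal ideal. It also yields Okazaki's lower
bound for arbitrary monomial ideals.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S=K[x_1,\dots,x_n]$ is a polynomial ring over a field $K$. For a
monomial $u$ and a set $Z$ of variables, the subspace $uK[Z]\subset S$ is a
\emph{Stanley space} of \emph{dimension} $|Z|$. A \emph{Stanley decomposition}
of a nonzero monomial ideal $I$ expresses it as a finite direct sum
$\calD: I=\bigoplus_i u_iK[Z_i]$ of Stanley spaces. Equivalently, all the
summands lie in $I$, and each monomial of $I$ lies in exactly one of them. One
puts $\sdepth(\calD)=\min_i|Z_i|$, and the \emph{Stanley depth} of $I$ is
\[
\sdepth(I)=\max_{\calD}\ \sdepth(\calD).
\]

This invariant comes from Stanley's conjecture \cite{Stanley} that
$\depth(M)\le\sdepth(M)$ for finitely generated multigraded modules $M$, which
was disproved by Duval, Goeckner, Klivans and Martin \cite{DGKM}. Herzog,
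Vladoiu and Zheng \cite{HVZ} turned the computation of $\sdepth(I)$ into a
problem about partitions of a finite poset into intervals. Bir\'o, Howard,
Keller, Trotter and Young \cite{BHKTY} solved that problem for the maximal
ideal $(x_1,\dots,x_n)$, obtaining the value $\ceil{\frac n2}$. They gave two
constructions, one inductive and one based on arranging the variables on a
circle.

Shen \cite[Theorem 2.4]{Shen} then proved that
$\sdepth(I)=n-\floor{\frac m2}$ for every complete intersection monomial ideal
$I$ with $m$ minimal generators. The proofs known to us have two stages: a
reduction to the maximal ideal, followed by the theorem of \cite{BHKTY}. Shen's
reduction passes to the radical by a theorem of Cimpoea\c{s} \cite{Cim1}, and
then lifts interval partitions one variable at a time. The reduction also
follows from the theorem of Ichim, Katth\"an and Moyano-Fern\'andez \cite{IKM}
that $n-\sdepth(I)$ is determined by the lcm-lattice of $I$.

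Here we replace both stages by one argument. Each monomial determines two walks
along the list of generators, and the walks merge just after the first
generator that divides it. An optimal decomposition of $I$ can be read off from
this fact. The closest earlier work is the inductive construction of
\cite{BHKTY}, to which we credit the idea of comparing two partitions by parity;
see Remark~\ref{credit}.

Section 2 contains the whole proof. In Section 3 we note what it gives for
ideals that are not complete intersections.

\section{Stanley depth of complete intersection monomial ideals}

Fix monomials $v_1,\dots,v_m$ in $S$, where $m\ge1$, and let
$I=(v_1,\dots,v_m)$. For $A,B\subset\Set{1,\dots,m}$, let $C(A,B)$ be the span
of the monomials $w$ such that
\[
v_i\mid w\ \text{ for all } i\in A,
\qquad
v_i\nmid w\ \text{ for all } i\in B.
\]
Our first lemma says that only the conditions of the second kind cost a
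variable. It is standard; compare \cite[Proposition 1.2 and the proof of
Theorem 1.4]{Cim2}.

\begin{lem}\label{cell}
The space $C(A,B)$ is a finite, possibly empty, direct sum of Stanley spaces of
dimension at least $n-|B|$.
\end{lem}

\begin{proof}
Start from the Stanley space $S$ and impose the conditions one at a time. It is
enough to check the following for a Stanley space $uK[Z]$ and a monomial $v$:
the multiples of $v$ in $uK[Z]$ span either $0$ or a Stanley space of dimension
$|Z|$, and the other monomials span a finite direct sum of Stanley spaces of
dimension at least $|Z|-1$.

Write $v/\gcd(u,v)=y_1\cdots y_d$ as a product of variables, with repetitions
allowed. For a monomial $z\in K[Z]$, we have $v\mid uz$ if and only if
$y_1\cdots y_d\mid z$. If some $y_t\notin Z$, this never happens, and we are
done. Otherwise, $d$ applications of
$K[Z]=yK[Z]\oplus K[Z\setminus\Set{y}]$ give
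\[
uK[Z]=uy_1\cdots y_dK[Z]\ \oplus\
\bigoplus_{t=1}^d uy_1\cdots y_{t-1}K[Z\setminus\Set{y_t}],
\]
and the first summand is the span of the multiples of $v$.
\end{proof}

\begin{df}
A \emph{walk} starts at $1$ or $2$, moves by \emph{short steps} $i\to i+1$ and
\emph{long steps} $i\to i+2$, and stops as soon as its position exceeds $m$.
Let $A_W$ and $B_W$ be the sets of positions from which the walk $W$ takes a
short step and a long step, respectively. We call $W$ \emph{odd} if $|A_W|$ is
odd.
\end{df}

\begin{lem}\label{walk}
We have
\[
I=\bigoplus_{W\text{ odd}}C(A_W,B_W),
\]
and $|B_W|\le\floor{\frac m2}$ for every odd walk $W$.
\end{lem}

\begin{proof}
A monomial $w$ lies in $C(A_W,B_W)$ precisely when $W$ obeys the rule
\[
\text{from $i$, go to $i+1$ if $v_i\mid w$, and to $i+2$ if $v_i\nmid w$.}
\]
Exactly two walks obey this rule, one starting at $1$ and one starting at $2$.

If $w\notin I$, both take only long steps, so neither is odd. If $w\in I$, let
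$i$ be the least index with $v_i\mid w$. Using only long steps, one of the two
walks reaches $i$ and the other reaches $i+1$. The former now takes a short step
to $i+1$, and from there on the two coincide. Their numbers of short steps
therefore differ by one, so exactly one of them is odd. This proves the
decomposition.

A walk starts at a position $\ge1$ and stops at a position $\le m+2$, so
$|A_W|+2|B_W|\le m+1$. If it is odd, then $|A_W|\ge1$, and hence $2|B_W|\le m$.
\end{proof}

Recall that a monomial ideal is a complete intersection if and only if its
minimal monomial generators are pairwise coprime.

\begin{thm}[{Shen \cite[Theorem 2.4]{Shen}}]\label{ci}
If $I\subset S$ is a complete intersection monomial ideal with $m$ minimal
generators, then $\sdepth(I)=n-\floor{\frac m2}$.
\end{thm}

\begin{proof}
Let $v_1,\dots,v_m$ be the minimal monomial generators. There are finitely many
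walks, so Lemmas \ref{cell} and \ref{walk} give
$\sdepth(I)\ge n-\floor{\frac m2}$.

Conversely, take any Stanley decomposition of $I$. Since $v_i$ is a minimal
generator, the summand containing it has the form $v_iK[Z_i]$. For $i\ne j$, the
monomial $v_iv_j$ cannot lie in both $v_iK[Z_i]$ and $v_jK[Z_j]$, so
$v_j\notin K[Z_i]$ or $v_i\notin K[Z_j]$. Thus at least $\binom m2$ ordered
pairs $(i,j)$ satisfy $v_j\notin K[Z_i]$, and some $i$ is the first entry of at
least $\ceil{\frac{m-1}2}=\floor{\frac m2}$ of them. Each of the corresponding
$v_j$ involves a variable outside $Z_i$. These variables are distinct, because
the generators are pairwise coprime. Hence $|Z_i|\le n-\floor{\frac m2}$.
\end{proof}

\begin{ex}
Let $n=m=4$ and $v_i=x_i$. There are six odd walks, and the spaces attached to
them form a Stanley decomposition of $(x_1,x_2,x_3,x_4)$ of Stanley depth $2$:
\[
\begin{array}{l|l|l|l}
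W & A_W & B_W & C(A_W,B_W)\\ \hline
1,2,4,6   & \Set{1}     & \Set{2,4} & x_1K[x_1,x_3]\\
1,3,4,6   & \Set{3}     & \Set{1,4} & x_3K[x_2,x_3]\\
1,2,3,4,6 & \Set{1,2,3} & \Set{4}   & x_1x_2x_3K[x_1,x_2,x_3]\\
2,3,5     & \Set{2}     & \Set{3}   & x_2K[x_1,x_2,x_4]\\
2,4,5     & \Set{4}     & \Set{2}   & x_4K[x_1,x_3,x_4]\\
2,3,4,5   & \Set{2,3,4} & \emptyset & x_2x_3x_4K[x_1,x_2,x_3,x_4]
\end{array}
\]
\end{ex}

\begin{rem}\label{credit}
We describe the first proof in \cite{BHKTY} from memory. It treats an odd number
of variables, builds two auxiliary interval partitions of the Boolean lattice by
a simultaneous recursion that adds two variables at a time, and colors each
interval by the parity of the size of its least element. An inductive lemma then
shows that every nonempty set receives different colors in the two partitions.
Our two starting points play the role of those two partitions. For the maximal
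ideal with $n$ odd, our decomposition may well be theirs up to relabeling, and
we do not claim that it is new in that case.

The simplification lies in the description by walks. The construction becomes a
single rule, and the parity statement follows from the merging of two walks,
with no induction and no distinction between odd and even $m$. Moreover, the
rule only asks whether $v_i$ divides $w$. It therefore applies to $I$ itself, so
that the poset, the passage to the radical and the lifting of partitions are
all unnecessary.

The upper bound in Theorem \ref{ci} is the usual count of products of two
variables for the maximal ideal (see \cite[Lemma 2.2]{KSSY}), applied to
products of two generators.
\end{rem}

\section{Arbitrary monomial ideals}

Without the complete intersection hypothesis, $\sdepth(I)$ can exceed
$n-\floor{\frac m2}$; an example opens \cite[Section 4]{Shen}. Shen proved that
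this number is still a lower bound for squarefree ideals with three or four
generators, and asked whether it is one for all squarefree monomial ideals
\cite[Theorem 4.1, Proposition 4.2 and Question 4.3]{Shen}. Keller and Young
\cite{KY} answered this affirmatively, and Okazaki \cite{Okazaki} proved the
bound for all monomial ideals. These results need no further argument here.

\begin{thm}[Okazaki \cite{Okazaki}]
If $I\subset S$ is generated by $m\ge1$ monomials, then
$\sdepth(I)\ge n-\floor{\frac m2}$.
\end{thm}

\begin{proof}
Lemmas \ref{cell} and \ref{walk} place no condition on the monomials
$v_1,\dots,v_m$, and together they give a Stanley decomposition of $I$ whose
summands all have dimension at least $n-\floor{\frac m2}$.
\end{proof}

\end{document}
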